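\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathrm{e}}
\numberwithin{equation}{section}

\begin{document}

\title[Extending multi-valued graphs]
{Extending multi-valued graphs in embedded minimal disks; A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the main theorem of \cite{CM1}, the first
of the papers of Colding and Minicozzi on embedded minimal surfaces of fixed
genus. That theorem says that an almost flat spiral inside an embedded minimal
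disk in $\RR^3$ continues, still almost flat, out to a fixed fraction of the
size of the disk. Together with the construction of small spirals in
\cite{CM2}, it is the starting point for the one-sided curvature estimate and
the structure theory of \cite{CM3}. No result from that series is used in our
proof.

Use polar coordinates $(\rho,\theta)\in(0,\infty)\times\RR$ on the universal
cover $\cP$ of the punctured plane. The graph of a function $u$ on a subset of
$\cP$ consists of the points
\[
p_u(\rho,\theta)=(\rho\cos\theta,\,\rho\sin\theta,\,u(\rho,\theta))\,.
\]
It is an \emph{$N$-valued graph} over $D_{r_2}\setminus D_{r_1}$ when the
domain is $(r_1,r_2)\times[-N\pi,N\pi]$. Its \emph{middle sheet}, marked by a
superscript $M$, is the part with $0\le\theta\le2\pi$. Its \emph{separation}
is
\[
w(\rho,\theta)=u(\rho,\theta+2\pi)-u(\rho,\theta)\,.
\]
As usual, multi-valued graphs do not close up; that is, $w$ has no zeros.

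\begin{Thm}\label{t:main} \cite{CM1}.
For each $\tau>0$ there are $N,\Omega,\epsilon>0$ with the following property.
Suppose that $\Omega\,r_0<1<R_0/\Omega$ and that $\Sigma\subset B_{R_0}$ is an
embedded minimal disk with $\partial\Sigma\subset\partial B_{R_0}$. Suppose
also that $\Sigma_g\subset\Sigma$ is an $N$-valued graph over
$D_1\setminus D_{r_0}$ which has gradient at most $\epsilon$ and lies in
$\{x_3^2\le\epsilon^2(x_1^2+x_2^2)\}$. Then $(\Sigma_g)^M$ is contained in a
$2$-valued graph $\Sigma_d\subset\Sigma$ over
$D_{R_0/\Omega}\setminus D_{r_0}$ with gradient at most $\tau$.
\end{Thm}

The only earlier proof that we know of is the one in \cite{CM1}. It has two
components. The first is an extension theorem for stable disks. This rests on
total curvature estimates for intrinsic sectors, a gradient estimate for the
separation, and a theorem on annuli with slits from \cite{CM5}. The second is a
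curvature estimate ``between the sheets''. This is proved first in a slab, using
catenoid foliations and three Plateau problems. The slab case is then used to
build new multi-valued graphs, and the general case follows from a further
Plateau problem and the first component.

We keep the plan of \cite{CM1}, which is to make a stable disk spiral between
the sheets of $\Sigma_g$, extend it, and use it to trap $\Sigma$. The main
change is that we do not need the estimate between the sheets, and we do not
reprove it. We count sheets instead. A suitable part of $\Sigma$ has exactly
one sheet in the trap at the initial scale (Lemma \ref{l:inside}), and in a thin
slab the property of having one sheet spreads (Proposition \ref{p:slab}). The
stable case becomes shorter too. The estimates on sectors and on annuli with
slits are replaced by a lower bound for the distance to the boundary (Lemma
\ref{l:far}) and by Liouville theorems (Lemmas \ref{l:decay} and
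\ref{l:flat}).

Several ideas besides the overall plan come from \cite{CM1}: a flat stable disk
cannot pass between the sheets of a spiral; curves supplied by the maximum
principle keep the boundary away; and the separation grows slowly, so that the
Harnack inequality recovers the outer sheets. Proposition \ref{p:slab} is a
special case of White's extension of Allard's theorem \cite{Wh}, and we include
a direct proof. The area bound in that proof is of the same kind as the volume
doubling theorem of \cite{CM7}, where a multiple of the squared height is also
used to make a function subharmonic. Lemma \ref{l:flat} is a local form of the
stability lemma of \cite{MPR}, found independently in \cite{CM4}.

There are four parts. Part \ref{part:slab} treats surfaces in a slab. Part
\ref{part:stable} extends multi-valued graphs in stable disks. Part
\ref{part:barrier} places such a disk between the sheets of $\Sigma_g$, and Part
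\ref{part:main} proves Theorem \ref{t:main}. The general results that we quote
are stated in the appendix. Apart from these we use only plane topology, the
maximum principle, interior elliptic estimates, and the Harnack inequality
\cite{GT}.

We write $\Pi$ for the projection to $\{x_3=0\}$, $\rho=|\Pi(x)|$, and $D_s(y)$
for a disk in that plane. Balls $B_s$ and disks $D_s$ are centered at the
origin. An embedded minimal disk is a compact topological disk whose interior is
smooth and minimal. For a surface $\Gamma$, $A$ is the second fundamental form
and $\dist_\Gamma$ the intrinsic distance. The \emph{slope} of a plane is the
norm of the gradient of the affine function whose graph it is, and is infinite
for vertical planes. Derivatives of functions on $\cP$ are taken in $x_1,x_2$,
and $C$ denotes absolute constants.

Two graphs in an embedded surface, over the same connected domain, coincide if
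they agree at one point. Hence extensions of a multi-valued graph inside such a
surface are unique, and their separation keeps its sign.

\numberwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}

\part{One sheet in a slab}\label{part:slab}
\setcounter{section}{0}\setcounter{equation}{0}

The result of this part assumes nothing about the topology, area, or stability
of the surface, which may be disconnected.

\begin{Pro}\label{p:slab}
For each $\tau>0$ there is $\delta_1>0$ with the following property. Let
$S\subset\{|x_3|\le\delta_1s\}$ be a minimal surface without boundary, properly
embedded in $\Pi^{-1}(D_{4s}(y))$. If the part of $S$ over $D_s(y)$ is a single
graph with gradient at most $1$, then the part over $D_{2s}(y)$ is a single
graph with gradient at most $\tau$.
\end{Pro}

\begin{proof}
We may take $y=0$, $s=1$, and $\delta_1\le1/12$. We first bound the area. On
$S$ set
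\[
f=12-\rho^2+3x_3^2\,,\qquad t=|\nabla_Sx_3|^2\,.
\]
Then $f\le13$, the set $\{f\ge0\}$ is compact, and $f\ge3$ where $\rho\le3$.
Since $\Delta_S|x|^2=4$ and $\Delta_Sx_3^2=2t$, we have $\Delta_Sf=8t-4$. Also
$|\nabla_S\rho|^2\ge1-t$. So at each point with $\rho\ge1$, either $t\ge3/4$ and
$\Delta_Sf\ge2$, or $t<3/4$ and $|\nabla_Sf|\ge1/2$. Take $k=300$. In both
cases, where $f>0$,
\[
\Delta_Sf^k=kf^{k-2}\left(f\,\Delta_Sf+(k-1)|\nabla_Sf|^2\right)\ge kf^{k-1}\,.
\]
On $\{\rho<1\}$, which has area at most $\sqrt2\,\pi$, we have
$\Delta_Sf^k\ge-C$. The integral of $\Delta_S\max\{f,0\}^k$ vanishes, so
$S\cap\{\rho<3\}$ has area at most $C$.

Now take any sequence of such surfaces with $\delta_1\to0$. By Theorem
\ref{t:allard}, a subsequence converges in $\Pi^{-1}(D_3)$ to a constant
multiple of $D_3$. The graphs over $D_1$ converge smoothly to $D_1$, so the
multiple is one. The convergence is therefore smooth and one-sheeted over
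$\overline{D}_2$, and the proposition follows.
\end{proof}

\part{Multi-valued graphs in stable disks}\label{part:stable}
\setcounter{section}{0}\setcounter{equation}{0}

The stable disks of this part have some boundary inside the ball, confined to a
half-space. We show that all sheets of a multi-valued graph in such a disk
extend.

\begin{Thm}\label{t:stable}
Given $\delta>0$, for each sufficiently large odd $N$ there is $\epsilon>0$ with
the following property. Let $R_0>N^2$ and let $\Gamma\subset\overline{B}_{R_0}$
be a stable embedded minimal disk such that:
\begin{enumerate}
\item[(a)] There is a connected set $\beta\subset\partial\Gamma\cap\{x_1>-1\}$
with $\partial\Gamma\setminus\beta\subset\partial B_{R_0}$.
\item[(b)] For some $r<1$, the interior of $\Gamma$ contains the graph of a
function $v$ on $[r,N]\times[-N\pi,N\pi]$ with positive separation,
$|\nabla v|\le\epsilon$, and $|v|\le\epsilon\rho$.
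\item[(c)] A curve in $B_1\cap\Gamma$ joins this graph to $\beta$.
\end{enumerate}
Then the graph extends in the interior of $\Gamma$ over
$[r,R_0/N]\times[-N\pi,N\pi]$, with $|\nabla v|\le\delta$ and
$|v|\le\delta\rho$.
\end{Thm}

The idea is to look at the first scale where the gradient reaches $\delta$. A
curve that avoids the origin must swing from side to side many times before it
gets from the middle sheet to $\beta$. Stability then makes the middle sheet
nearly planar at that scale. A decay estimate shows that the plane is horizontal
and that the other sheets are close to it, which is a contradiction.

\section{Cuts and the distance to the boundary}\label{s:cuts}

The following construction will be applied both to $\Gamma$ and to $\Sigma$.
Suppose that the interior of an embedded minimal disk $M$ contains a graph $G$
with positive separation over $[r,R]\times[\theta_-,\theta_+]$. Fix $r<a<R$ and
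$\theta_-\le\theta_1<\theta_2\le\theta_+$. Let $U\subset G$ be the arc lying
over
\[
\left([a,R]\times\{\theta_1\}\right)\cup\left(\{a\}\times[\theta_1,\theta_2]\right)
\cup\left([a,R]\times\{\theta_2\}\right).
\]
Put $e_i=(\cos\theta_i,\sin\theta_i,0)$. At the endpoint of $U$ over
$(R,\theta_i)$, the harmonic function $\langle x,e_i\rangle$ on $M$ equals $R$
and has nonzero gradient. By the maximum principle, we can continue $U$ from
there to $\partial M$ by a simple arc in $\{\langle x,e_i\rangle>R\}$. We take
these two \emph{tails} to be piecewise smooth and to meet $\partial M$ only at
their endpoints, which we take to be distinct. If the tails intersect, we stop
both at the first point of the first tail that lies on the second.

The result is a curve $J$, which is either a simple arc with endpoints on
$\partial M$ or a simple closed curve in the interior. We call $J$ a \emph{cut}
with radius $a$ and angles $\theta_1,\theta_2$. Note that
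$J\cap\{\rho\le R\}=U$.

In either case $M\setminus J$ has two components, one on each side of $U$. The
\emph{outside} of $J$ is the one containing the part of $G$ over
$(a,R]\times(\theta_1,\theta_2)$. The \emph{inside} is the other. It contains
all the rest of $G\setminus U$, since that set is connected.

\begin{Lem}\label{l:far}
Let $N\ge3$ be odd and let $\Gamma$ satisfy (a)--(c). Suppose that the graph
extends in the interior of $\Gamma$ over $[r,R]\times[-N\pi,N\pi]$, with
$R\le R_0/N$ and $|v|\le\rho$. Let $k\in\{1,\dots,N\}$ and $2\le s\le R$. Then
any curve in $\Gamma\setminus B_{2s}$ from a point $p_v(\rho,\theta)$ with
$|\theta|\le k\pi$ to $\beta$ has length at least
\[
2(N-k)\,s+s-1\,.
\]
In particular, for $10\le\rho\le R$ and $|\theta|\le N\pi$,
\begin{equation}\label{e:far}
\dist_\Gamma(p_v(\rho,\theta),\partial\Gamma)\ge\rho/10\,.
\end{equation}
\end{Lem}

\begin{proof}
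For $k\le j\le N$, let $J_j$ be a cut with radius $1$ and angles $\pm j\pi$.
Then
\begin{equation}\label{e:swing}
J_j\subset\{(-1)^jx_1\ge-1\}\,,\qquad
J_j\setminus B_{2s}\subset\{(-1)^jx_1\ge s\}\,.
\end{equation}
The curve starts on or outside each $J_j$.

Since $N$ is odd, the tails of $J_N$ miss $\beta$, and hence so does $J_N$. The
curve in (c) also misses $J_N$, and it meets the graph where $\rho<1$. Thus
$\beta$ is inside $J_N$. Similarly, $J_{j+1}\setminus B_{2s}$ is inside $J_j$.
Indeed, the two radial segments of $J_{j+1}$ are inside $J_j$, and the tails
attached to them miss $J_j$ by \eqref{e:swing}.

So the curve meets $J_N$ before reaching $\beta$, meets $J_{N-1}$ before that,
and so on down to $J_k$. By \eqref{e:swing}, each passage from $J_j$ to
$J_{j+1}$ has length at least $2s$. The passage from $J_N$ to $\beta$ has length
at least $s-1$.

Finally, a curve from $p_v(\rho,\theta)$ of length less than $\rho/10$ meets
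neither $B_{\rho/2}$ nor $\partial B_{R_0}$. Taking $k=N$ and $s=\rho/4$ gives
\eqref{e:far}.
\end{proof}

\section{Decay of the separation and the Hessian}

For a multi-valued graph of a function $v$, with separation $w>0$, define the
scale-invariant quantity
\[
h(s)=\frac{w(s,0)}{s}+s\max_{0\le\theta\le2\pi}|\nabla^2v|(s,\theta)\,.
\]

\begin{Lem}\label{l:decay}
There are $\delta_0\in(0,1)$ and $L>10$ with the following property. If $v$
solves the minimal surface equation on $[\rho/L,L\rho]\times[-L,L]$, with
$|\nabla v|\le\delta_0$ and $w>0$, then
\begin{align}
w(2\rho,0)&\le2\,w(\rho,0)\,,\label{e:wgrow}\\
h(\rho)&\le\tfrac12\sup_{[\rho/L,\,L\rho]}h\,.\label{e:hdecay}
\end{align}
\end{Lem}

\begin{proof}
Otherwise there are counterexamples $v_j$ with $\rho=1$, $\delta_0\to0$, and
$L=L_j\to\infty$. All convergence below is smooth on compact subsets of $\cP$,
along subsequences.

By interior estimates, $\nabla v_j\to0$. As a difference of two solutions, $w_j$
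satisfies an equation $\dv(a_j\nabla w_j)=0$, where $a_j$ converges to the
identity. By the Harnack inequality, $w_j/w_j(1,0)$ converges to a positive
harmonic function on $\cP$. Since $\cP$ is conformally $\CC$, the limit is
constant:
\begin{equation}\label{e:wconst}
w_j/w_j(1,0)\to1\,.
\end{equation}
So \eqref{e:wgrow} holds for large $j$, and it is \eqref{e:hdecay} that fails.
That is, $h_j\le2h_j(1)$ on $[1/L_j,L_j]$.

In particular $w_j(s,0)\le2s\,h_j(1)$. By \eqref{e:wconst},
$\limsup w_j(1,0)/h_j(1)\le2s$ for every $s>0$, and hence
\begin{equation}\label{e:wzero}
w_j/h_j(1)\to0\,.
\end{equation}
Let $\ell_j$ be the affine function of $x_1,x_2$ tangent to $v_j$ at
$(\rho,\theta)=(1,0)$, and set $V_j=(v_j-\ell_j)/h_j(1)$. We have
$|\nabla^2V_j|\le2/\rho$ for $0\le\theta\le2\pi$. By \eqref{e:wzero},
$\nabla^2V_j$ is then bounded on each compact subset of $\cP$. The minimal
surface equation for $v_j$ is a linear equation for $\nabla^2V_j$ whose
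coefficients converge to those of the Laplacian. So $V_j$ converges to a
harmonic function $V$.

By \eqref{e:wzero}, $V$ is single-valued on $\CC\setminus\{0\}$. Moreover,
\[
|\nabla^2V|\le2/|z|\,,\qquad\max_{|z|=1}|\nabla^2V|=1\,.
\]
Thus $z\,V_{zz}$ is a bounded holomorphic function on $\CC\setminus\{0\}$, so
$V_{zz}=c/z$ for a constant $c$. Since $V_z$ is single-valued, $c=0$. Hence
$\nabla^2V=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:stable}}

\begin{proof}
(of Theorem \ref{t:stable}).
We may assume that $\delta\le\delta_0$, $N\ge4L$, and
$\epsilon<\min\{\delta,1/N\}$. As long as $|\nabla v|\le\delta$, we have
$|v|\le\delta\rho$, and \eqref{e:far} keeps the graph away from
$\partial\Gamma$, so that it can be continued outward. If the conclusion fails,
there is therefore $R\in(N,R_0/N)$ such that $v$ extends to
$[r,R]\times[-N\pi,N\pi]$ with
\begin{equation}\label{e:first}
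|\nabla v|\le\delta\,,\qquad\max_{\rho=R}|\nabla v|=\delta\,.
\end{equation}
We derive a contradiction in three steps.

The first step is to show that the sheets are close together at scale $R$. By
(b), $w(\rho,0)\le2\epsilon\rho$ on $[1,2L]$. By \eqref{e:wgrow}, the same bound
holds on $[1,R/L]$. Apply the Harnack inequality to $w$ on the rectangle
$[R/(2L),R]\times[-N\pi,(N-2)\pi]$, whose shape depends only on $N$. It shows
that $w/R\to0$ as $\epsilon\to0$, uniformly outside any fixed neighborhood of
the boundary of the rescaled rectangle. Since $|\nabla w|\le2$, the convergence
is uniform up to the boundary. We fix $\epsilon=\epsilon(N)$ so small that
\begin{equation}\label{e:close}
w\le R/N^2\quad\text{on }[R/2,R]\times[-N\pi,(N-2)\pi]\,.
\end{equation}

The second step is to control the tilt of the middle sheet. Define $\kappa>0$ by
$L^\kappa=3/2$, and set
\[
\psi(\rho)=\epsilon\rho^{-\kappa}+(\rho/R)^\kappa\,.
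\]
Then $\psi\le\frac32\psi(\rho)$ on $[\rho/L,L\rho]$. By \eqref{e:hdecay}, the
positive maximum of $h/\psi$ over $[2,R/2]$ cannot be attained in $[2L,R/(2L)]$.
Interior estimates give $h\le C\epsilon$ on $[2,2L]$ and $h\le C$ on
$[R/(2L),R/2]$. Hence $h\le C\psi$ on $[2,R/2]$. Integrating along rays gives
\begin{equation}\label{e:tilt}
|\nabla v|\le C\left(\epsilon+(\rho/R)^\kappa\right)\quad
\text{on }[2,R/2]\times[0,2\pi]\,.
\end{equation}

The third step is to take a limit. Suppose that the conclusion fails, with
$\epsilon=\epsilon(N)$, for a sequence $N\to\infty$. Dilate each disk by $1/R$,
and call the resulting disks and functions $\Gamma_N$ and $v_N$. A subsequence
of the $v_N$ converges to a function $v_\infty$, smoothly on compact subsets of
$(0,1)\times\RR$ and uniformly on $[1/2,1]\times[0,2\pi]$.

Fix $(\rho,\theta)\in(0,1)\times\RR$, an integer $k\ge1$ with
$|\theta|\le k\pi$, and $\ell>0$. Consider a curve in $\Gamma_N$ from
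$p_{v_N}(\rho,\theta)$ with $\int|dx|/|x|\le\ell$. It stays in
$\{\rho\,\e^{-\ell}\le|x|\le2\e^\ell\}$ and has length at most $2\ell\,\e^\ell$.
For large $N$ it cannot reach the outer sphere, whose radius exceeds $N$. Nor
can it reach the dilated $\beta$, since by Lemma \ref{l:far} that takes length
at least $(N-k)\rho\,\e^{-\ell}$. As $\ell$ is arbitrary, Lemma \ref{l:flat}
gives $\nabla^2v_\infty(\rho,\theta)=0$.

Thus $v_\infty$ is affine. By \eqref{e:tilt} and the bound $|v_\infty|\le\rho$,
both $\nabla v_\infty$ and $v_\infty$ tend to $0$ along the middle sheet as
$\rho\to0$. So $v_\infty=0$. Adding up the separations by means of
\eqref{e:close}, we get
\[
\sup_{[1/2,1]\times[-N\pi,N\pi]}|v_N|\le
\sup_{[1/2,1]\times[0,2\pi]}|v_N|+\frac1N\to0\,.
\]
On the same rectangles, \eqref{e:far} and Theorem \ref{t:schoen} give
$|\nabla^2v_N|\le C$. By interpolation, $\nabla v_N\to0$ uniformly on them, up
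to the boundary. This contradicts \eqref{e:first}.
\end{proof}

\part{A stable disk between the sheets}\label{part:barrier}
\setcounter{section}{0}\setcounter{equation}{0}

In this part, $\Sigma\subset\overline{B}_{R_0}$ is an embedded minimal disk that
is smooth up to $\partial\Sigma\subset\partial B_{R_0}$ and is transverse to the
sphere. It contains the graph $G$ of a function $u$ on
$[1/R_1,R_1]\times[-N\pi,N\pi]$, where $2R_1<R_0$, $\epsilon<1$, and
\[
w>0\,,\qquad|\nabla u|\le\epsilon\,,\qquad|u|\le\epsilon\rho\,.
\]
All cuts of $\Sigma$ are formed from $G$. A \emph{barrier} is a stable embedded
minimal disk $\Gamma\subset\overline{B}_{R_0}$ such that either
$\Gamma\subset\Sigma$ or $\Gamma\cap\Sigma=\partial\Gamma$.

\begin{Pro}\label{p:barrier}
Given an odd $N_1\ge5$ and $\epsilon_1>0$, put $N=N_1+4$. There are
$R_1\ge2N_1$ and $\epsilon>0$ for which the following holds. There is a barrier
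$\Gamma$, with $\Gamma\cap\Sigma=\partial\Gamma$, that satisfies (a)--(c) of
Theorem \ref{t:stable} with $N_1,\epsilon_1$ in place of $N,\epsilon$ and with
$r\le1/50$. On its domain, the function $v$ in (b) satisfies
\begin{equation}\label{e:inter}
u(\rho,\theta)<v(\rho,\theta)<u(\rho,\theta+2\pi)\,.
\end{equation}
\end{Pro}

We will obtain $\Gamma$ by solving the Plateau problem for a cut. What forces it
to spiral is that everything else in $\Sigma$ between the sheets of $G$ lies
inside the cut. The same fact will give the sheet count in Part
\ref{part:main}.

\section{What lies between the sheets}

Let $I(\rho,\theta)$ be the closed vertical segment from $p_u(\rho,\theta)$ to
$p_u(\rho,\theta+2\pi)$. We use this notation only when
$[\rho/2,2\rho]\times[\theta-1,\theta+2\pi+1]$ lies in the domain of $u$.

\begin{Lem}\label{l:nodisk}
Let $\Gamma$ be a barrier and let $m\in\Gamma\cap I(\rho,\theta)$.
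\begin{enumerate}
\item Given $\epsilon_1>0$, the following holds if $\epsilon$ is small, depending
only on $\epsilon_1$. If $\dist_\Gamma(m,\partial\Gamma)\ge\rho/2$, then
$T_m\Gamma$ has slope at most $\epsilon_1$.
\item There are absolute constants $\Lambda\ge20$ and $\epsilon_0>0$ such that
$\dist_\Gamma(m,\partial\Gamma)<\Lambda\rho$ whenever $\epsilon\le\epsilon_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Theorem \ref{t:schoen}, $|A|\le C/\rho$ within intrinsic distance
$\rho/4$ of $m$. Suppose that the slope exceeds $\epsilon_1$, and consider the
geodesic through $m$ in the direction $\nabla_\Gamma x_3$. Within distance
$\rho/4$ of $m$ it reaches both of the heights $x_3(m)\pm c\rho$, where $c>0$
depends only on $\epsilon_1$.

The sheet of $G$ over $D_{\rho/2}(\Pi(m))$ through $p_u(\rho,\theta)$ lies in
$\{|x_3|\le2\epsilon\rho\}$. If $\epsilon<c/3$, this geodesic arc passes from
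above that slab to below it, and so it meets the sheet. Hence
$\Gamma\subset\Sigma$. But the sheet is a component of
$\Sigma\cap\Pi^{-1}(D_{\rho/2}(\Pi(m)))$, so it contains the whole arc. This is
impossible.

(2) Let $\epsilon_0$ be given by (1) for $\epsilon_1=1/10$. Suppose that
$\dist_\Gamma(m,\partial\Gamma)\ge\Lambda\rho$. Then $T_m\Gamma$ has slope at
most $1/10$, and $|A|\le C/(\Lambda\rho)$ within intrinsic distance $10\rho$ of
$m$. If $\Lambda$ is large, the interior of $\Gamma$ therefore contains the graph
through $m$ of a single-valued function $g$ on $D_{3\rho}(\Pi(m))$. This disk
contains $\partial D_\rho$.

The function $t\mapsto g(\rho\,\e^{it})-u(\rho,t)$ is nonnegative at $t=\theta$
and nonpositive at $t=\theta+2\pi$, so it has a zero. Then $\Gamma\subset\Sigma$,
and the function vanishes identically because $\Sigma$ is embedded. This gives
$w(\rho,\theta)=0$, a contradiction.
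\end{proof}

\begin{Lem}\label{l:inside}
Suppose that $\epsilon\le\epsilon_0$ and $4\Lambda\rho<R_1$. Then each point
$q\in(\Sigma\setminus G)\cap I(\rho,\theta)$ lies inside every cut whose angles
are in $(-N\pi,N\pi)$.
\end{Lem}

\begin{proof}
Choose $s\in(3\Lambda\rho,4\Lambda\rho)$ with $\partial B_s$ transverse to
$\Sigma$. Let $\Sigma_0$ be the component of $\overline{B}_s\cap\Sigma$
containing $p=p_u(\rho,\theta)$. It is a disk by the convex hull property.

We claim that $q\in\Sigma_0$. If not, let $p'$ be the last point of $\Sigma_0$ on
the segment from $p$ to $q$, and let $q'$ be the next point of $\Sigma$. Lemma
\ref{l:plateau} gives a barrier with boundary
$\partial\Sigma_0\subset\partial B_s$ that meets the segment from $p'$ to $q'$.
The point of intersection is at distance at least $s-2\rho>\Lambda\rho$ from
$\partial B_s$, contrary to Lemma \ref{l:nodisk}(2).

Follow a curve in $\Sigma_0$ from $q$ until it first meets $G$. It arrives on the
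boundary of $G$. Since $s<R_1$, it arrives on the edge $\rho=1/R_1$ or on one of
the edges $\theta=\pm N\pi$. These edges are inside the cut. The curve has not
crossed the cut on the way, since the cut meets $\overline{B}_s$ only in $G$.
\end{proof}

\section{Proof of Proposition \ref{p:barrier}}

\begin{proof}
(of Proposition \ref{p:barrier}).
Set $a=1/(10\Lambda)$, $r=2a$, and $R_1=\max\{2N_1,100\Lambda^2\}$. Take
$\epsilon\le\min\{\epsilon_0,\epsilon_1\}$ small enough for Lemma
\ref{l:nodisk}(1).

The first step is to construct $\Gamma$. Let $J$ be a cut with radius $a$ and
angles $\pm(N_1+3)\pi$. Since $N_1+3$ is even, $J\subset\{x_1\ge-a\}$. The
closure $\Sigma_0$ of the inside of $J$ is a disk. This is clear if $J$ is an
arc. If $J$ is closed, the disk that it bounds lies in $\{x_1\ge-a\}$, and so
cannot be the outside.

The point $p=p_u(3a,0)$ is outside $J$. Let $q$ be the first point of $\Sigma$
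vertically above $p$, so that $q\in I(3a,0)$. As $G$ is connected, its upper side
faces one of the two components of $B_{R_0}\setminus\Sigma$ and its lower side
faces the other. Hence $q\ne p_u(3a,2\pi)$, and so $q\notin G$. By Lemma
\ref{l:inside}, $q$ is inside $J$. Lemma \ref{l:plateau} now gives a barrier
$\Gamma$ with $\partial\Gamma=\partial\Sigma_0$ that contains a point
$m\in I(3a,0)$.

For $\rho=a/(4\Lambda)$, the point $p_u(\rho,0)\in\Sigma_0$ is at distance at
least $a-\rho>\Lambda\rho$ from $\partial\Sigma_0$. By Lemma \ref{l:nodisk}(2),
$\Sigma_0$ is not a barrier. So $\Gamma\ne\Sigma_0$, and therefore
$\Gamma\cap\Sigma=\partial\Gamma$. Condition (a) holds with $\beta=J$.

The second step is to find the graph. Let $E$ be the union of the vertical
segments from $p_u(\rho,\theta)$ to $p_u(\rho,\theta+2\pi)$ with $a<\rho<R_1$ and
$|\theta|<(N_1+1)\pi$. By the choice of $J$, the set $E$ misses
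$\partial\Gamma$. In particular, $\Gamma$ misses the endpoints of these segments,
since they lie in $\Sigma$. Put
\[
Q=[2a,N_1]\times[-N_1\pi,N_1\pi]\,.
\]
If $(\rho,\theta)\in Q$, then a curve in $\Gamma$ of length less than $\rho/2$
starting on $I(\rho,\theta)$ stays in $E$, and so does not reach
$\partial\Gamma$. By Lemma \ref{l:nodisk}(1), $\Gamma$ has slope at most
$\epsilon_1$ at each point of the compact set
\[
\Gamma\cap\bigcup_{(\rho,\theta)\in Q}I(\rho,\theta)\,.
\]
The natural projection from this set to $Q$ is thus a covering map. Since $Q$ is
simply connected, the component through $m$ is the graph of a function $v$ on
$Q$. This function satisfies \eqref{e:inter}, and (b) follows.

Finally, Lemma \ref{l:nodisk}(2) gives a curve in $\Gamma$ of length less than
$3a\Lambda=3/10$ from $m$ to $\partial\Gamma$. Since $|m|\le6a$, the curve lies
in $B_1$ and ends on $J$. This is (c).
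\end{proof}

\part{Proof of the extension theorem}\label{part:main}
\setcounter{section}{0}\setcounter{equation}{0}

It remains to trap $\Sigma$ between the sheets of the barrier and to carry one
sheet outward along each ray.

\begin{proof}
(of Theorem \ref{t:main}).
We may assume that $\tau\le1$. Let $\delta_1$ be given by Proposition
\ref{p:slab}, and put $\delta=\delta_1/14$. Let $N_1\ge5$ and $\epsilon_1$ be an
odd integer and a constant for which Theorem \ref{t:stable} holds with this
$\delta$. Let $N$, $R_1$, $\epsilon$, and $a=r/2$ be as in the proof of
Proposition \ref{p:barrier}, with $\epsilon\le\tau$. Set $\Omega=4R_1^2$.

After a reflection, $\Sigma_g$ has positive separation. Dilate by $2R_1$, and
keep the names $\Sigma$ and $R_0$. Then $\Sigma_g$ is the graph of a function $u$
whose domain contains $[1/R_1,R_1]\times[-N\pi,N\pi]$. Choose a sphere transverse
to $\Sigma$ with radius $R_0'\in(R_0/2,R_0)$, and replace $\Sigma$ by the
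component of $\overline{B}_{R_0'}\cap\Sigma$ containing $\Sigma_g$. This is a
disk, and we are in the setting of Part \ref{part:barrier}. Put $R_2=R_0'/N_1$.
Then $R_2>N_1$ and $R_2/2\ge R_0/\Omega$.

Proposition \ref{p:barrier} and Theorem \ref{t:stable} give a function $v$ on
$[2a,R_2]\times[-N_1\pi,N_1\pi]$ whose graph lies in
$B_{R_0'}\setminus\Sigma$. It has positive separation, satisfies
$|v|\le\delta\rho$, and satisfies \eqref{e:inter} for $\rho\le N_1$.

Fix $\theta_0\in[-2\pi,2\pi]$ and put $e=(\cos\theta_0,\sin\theta_0,0)$. We
regard
\[
H=\{(\rho,\theta)\,|\,2a<\rho<R_2,\ |\theta-\theta_0|<\pi/2\}
\]
as a domain in the plane. Let $J$ be a cut of $\Sigma$ with radius $a$ and angles
$\theta_0\pm\pi$. Let $S$ be the set of points of $\Sigma$ that are outside $J$,
lie over $H$, and satisfy
\[
v(\rho,\theta-2\pi)<x_3<v(\rho,\theta)\,.
\]
The cut lies in $\{\rho=a\}\cup\{\langle x,e\rangle<0\}$, so it misses
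$\Pi^{-1}(H)$. The two sheets of $v$ miss $\Sigma$, and the region between them
misses $\partial\Sigma$. Therefore $S$ is a minimal surface without boundary,
properly embedded in $\Pi^{-1}(H)$, and $|x_3|\le\delta\rho$ on $S$.

We claim that over $H\cap D_2$ the surface $S$ is exactly the graph of $u$. By
\eqref{e:inter}, $p_u(\rho,\theta)\in S$. Any other point of $S$ over
$(\rho,\theta)$ lies in $I(\rho,\theta-2\pi)\cup I(\rho,\theta)$ and is not on
$G$, again by \eqref{e:inter}. Since $8\Lambda<R_1$, Lemma \ref{l:inside} puts
such a point inside $J$. This is a contradiction, and the claim follows.

Now set $\rho_i=(21/20)^i$, $y_i=\rho_i\,e$, and $s_i=\rho_i/10$ for $i\ge0$. As
long as $\rho_i\le R_2/2$, the disk $D_{4s_i}(y_i)$ lies in $H$, and over it $S$
satisfies
\[
|x_3|\le14\,\delta\,s_i=\delta_1s_i\,.
\]
Also $D_{s_{i+1}}(y_{i+1})\subset D_{2s_i}(y_i)$. By the claim, $S$ is a single
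graph over $D_{s_0}(y_0)$ with gradient at most $1$. Proposition \ref{p:slab} and
induction show that $S$ is a single graph with gradient at most $\tau$ over each
of these disks $D_{2s_i}(y_i)$.

The segment $\{\rho\,e\,|\,1\le\rho\le R_2/2\}$ therefore lifts to a curve in
$\Sigma$ that starts at $p_u(1,\theta_0)$, and $\Sigma$ has slope at most $\tau$
along it. Since $\Pi$ is a local diffeomorphism near these lifts, they are unique
and depend smoothly on $\theta_0$. They define a function on
$[1,R_2/2]\times[-2\pi,2\pi]$ that agrees with $u$ wherever both are defined.
Join its graph to the part of $\Sigma_g$ with $|\theta|\le2\pi$, restrict to
$\rho<R_0/\Omega$, and undo the dilation and the reflection. This gives
$\Sigma_d$.
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Compactness, stability, and the Plateau problem}

Here we state the general results used above and deduce two lemmas from them. The
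\emph{convex hull property} says that a compact minimal surface lies in the
convex hull of its boundary. It implies that if a closed ball misses the boundary
of a minimal disk, and its boundary sphere is transverse to the disk, then each
component of the intersection is a disk; see \cite{CM6}.

The first result combines Allard's compactness theorem, the constancy theorem,
and Allard's regularity theorem.

\begin{Thm}\label{t:allard} \cite{Al}, \cite{Si}.
Let $S_j$ be minimal surfaces without boundary, properly embedded in
$\Pi^{-1}(D_3)$, with uniformly bounded areas and with $\sup_{S_j}|x_3|\to0$.
Then a subsequence converges as varifolds to a constant integer multiple of
$D_3$. If the multiple is one, then over each smaller disk the $S_j$ are
eventually single graphs that converge smoothly to $0$.
\end{Thm}

\begin{Thm}\label{t:schoen} \cite{Sc}.
A two-sided stable minimal surface $\Gamma$ in $\RR^3$ satisfies
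$|A|(x)\le C/\dist_\Gamma(x,\partial\Gamma)$.
\end{Thm}

For a surface in $\RR^3\setminus\{0\}$ with induced metric $g$, put
$\hat g=|x|^{-2}g$. The stability lemma \cite[Lemma 3.3]{MPR} says that a
two-sided stable minimal surface immersed in $\RR^3\setminus\{0\}$ is flat if
$\hat g$ is complete. It is a quick consequence of \cite{FS}, as we recall. Let
$K$ be the Gauss curvature. Since $K\le0$ and $\Delta\log|x|\ge0$, stability
gives
\[
-\hat\Delta+\hat K=|x|^2\left(-\Delta+K+\Delta\log|x|\right)
\ge|x|^2(-\Delta+2K)\ge0\,.
\]
By \cite{FS}, the universal cover is then conformally $\CC$ and carries a
positive Jacobi field. This function is superharmonic, hence constant, and so
$K=0$.

\begin{Lem}\label{l:flat}
Let $\Gamma_j$ be stable embedded minimal disks and let
$z_j\in\Gamma_j\setminus\{0\}$. If the $\hat g$-distance from $z_j$ to
$\partial\Gamma_j$ tends to infinity, then $|z_j|\,|A|(z_j)\to0$.
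\end{Lem}

\begin{proof}
Rescale so that $|z_j|=1$. By Theorem \ref{t:schoen}, $|x|\,|A|\le C$ at all
points whose $\hat g$-distance to $\partial\Gamma_j$ is at least $1$. So every
subsequence of the pointed surfaces $(\Gamma_j\setminus\{0\},z_j)$ has a further
subsequence that converges smoothly to a two-sided stable minimal immersion into
$\RR^3\setminus\{0\}$ with $\hat g$ complete. The limit is flat by the stability
lemma.
\end{proof}

\begin{Thm}\label{t:my} \cite{MY}.
Let $\overline W\subset\RR^3$ be a compact domain bounded by smooth mean convex
faces that meet at interior angles less than $\pi$. Each piecewise smooth Jordan
curve in $\partial W$ that is contractible in $\overline W$ bounds an embedded
minimal disk of least area among the disks in $\overline W$ with that boundary.
\end{Thm}

\begin{Lem}\label{l:plateau}
Let $\Sigma$ be as in Part \ref{part:barrier}, and let $\Sigma_0\subset\Sigma$ be
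a closed disk with piecewise smooth boundary. Let $p$ be an interior point of
$\Sigma_0$ and let $q\in\Sigma\setminus\Sigma_0$. Suppose that the open segment
from $p$ to $q$ misses $\Sigma$. Then there is a barrier $\Gamma$ with
$\partial\Gamma=\partial\Sigma_0$ that meets the closed segment. Either
$\Gamma=\Sigma_0$ or $\Gamma\cap\Sigma=\partial\Gamma$.
\end{Lem}

\begin{proof}
Let $W$ be the component of $B_{R_0}\setminus\Sigma$ containing the open segment.
Theorem \ref{t:my} gives a least area disk $\Gamma\subset\overline W$ bounded by
$\partial\Sigma_0$. By the maximum principle, either $\Gamma=\Sigma_0$ or the
interior of $\Gamma$ lies in $W$. In both cases $\Gamma$ is stable, since it
suffices to test stability with variations to one side. If $\Gamma=\Sigma_0$,
then $p\in\Gamma$ and we are done.

Otherwise $\Gamma\cup\Sigma_0$ is an embedded sphere. The set
$\RR^3\setminus\overline W$ is connected, unbounded, and disjoint from this
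sphere, so it lies in the exterior. The point $q$ is in the closure of this set
and is not on the sphere, so $q$ is exterior too. Near $p$, one side of
$\Sigma_0$ lies in $\RR^3\setminus\overline W$. The points of $W$ near $p$ are
therefore interior. Hence the open segment crosses the sphere, and it can do so
only at a point of $\Gamma$.
\end{proof}

\end{document}
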